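# Finite tensor categories of finite representation type with the Chevalley property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to tensor equivalence, the finite tensor categories in characteristic zero that have the Chevalley property and finitely many indecomposable objects. We do not assume that they are pointed, integral, graded or connected. Each non-semisimple one is the category of modules over a Nichols algebra in the centre of a fusion category. There are three families. The first generalizes the Taft algebras. The other two are non-integral and are not Nakayama. In the pointed case the theorem solves, up to gauge equivalence, the lifting problem left open by Huang, Liu and Ye.

## 1. Introduction

The ground field $k$ is algebraically closed of characteristic $0$. A finite tensor category $\mathcal C$ has *finite type* if it has finitely many indecomposable objects up to isomorphism. It is *Chevalley* if its semisimple objects form a tensor subcategory $\mathcal A$, which is then a fusion category. Pointed categories are Chevalley. We write $d(X)$ for the Frobenius–Perron dimension.

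### Previous results

Liu and Li [LL] classified pointed Hopf algebras of finite corepresentation type. Huang, Liu and Ye [HLY] treated connected, coradically graded, pointed Majid algebras. They deduced that a pointed tensor category of finite type is *Nakayama*, meaning that all its indecomposables are uniserial. They left the non-graded case open [HLY, §3.7].

Etingof and Gelaki [EG] determined the liftings over groups of prime order. Angiono [A] did so over cyclic groups of order prime to $210$.

Yu, Li and Liu [YLL] proved that a finite-dimensional Hopf algebra with the dual Chevalley property has finite corepresentation type if and only if it is co-Nakayama. The most general result I know is Yu's classification, by quiver methods, of the *integral* Chevalley categories of finite type [Y, §5].

### Results

Let $\mathcal A$ be a fusion category, and let $\mathcal Z=Z(\mathcal A)$ be its centre, with braiding $c$. Suppose the Nichols algebra $\mathfrak B(V)$ of $V\in\mathcal Z$ has finite length. Then the left $\mathfrak B(V)$-modules in $\mathcal A$ form a Chevalley finite tensor category $\mathcal C(\mathcal A,V)$.

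If $1<d(V)<2$, then $d(V)=2\cos(\pi/\ell)$ with $\ell\ge4$, and
$$V\otimes V=L\oplus W,$$
with $L$ invertible and $W$ simple (Lemma 6.1). For $\ell=4$ both summands are invertible, and either may be called $L$. Put $\varphi=2\cos(\pi/5)$.

Call $V$ **admissible** if it is of one of the following types.

* **(I)** $V$ is invertible and $c_{V,V}=q\neq1$. Let $h$ be the order of the root of unity $q$.
* **(II)** $1<d(V)<2$, and $c_{V,V}$ acts by $-1$ on $W$.
* **(III)** $d(V)=\varphi$, and $c_{V,V}$ acts by $-1$ on $L$.

**Theorem A.** *Let $\mathcal C$ be a non-semisimple Chevalley finite tensor category. Let $\mathcal A$ be its subcategory of semisimple objects and $P$ the projective cover of $\mathbf 1$. The following are equivalent.*

1. *$\mathcal C$ has finite type.*
2. *$d(\operatorname{rad}P/\operatorname{rad}^2P)<2$ and $d(\operatorname{rad}^2P/\operatorname{rad}^3P)<2$.*
3. *$\mathcal C$ is tensor equivalent to $\mathcal C(\mathcal A,V)$ for an admissible $V\in Z(\mathcal A)$.*

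*Two such categories $\mathcal C(\mathcal A,V)$ and $\mathcal C(\mathcal A',V')$ are tensor equivalent if and only if some tensor equivalence $\mathcal A\to\mathcal A'$ induces an equivalence of centres taking $V$ to $V'$, up to isomorphism. If $\mathcal A$ has $r$ simple objects, the categories are as follows.*

| Type | $\mathfrak B(V)$ | Number of indecomposables | Nakayama |
|---|---|---|---|
| I | $\mathbf 1\oplus V\oplus\dots\oplus V^{\otimes(h-1)}$ | $hr$ | yes |
| II | $\mathbf 1\oplus V\oplus L$ | $\ell r$ | no |
| III | $\mathbf 1\oplus V\oplus W\oplus(\text{invertible})$ | $10r$ | no |

*All three types occur, with every $h\ge2$ in type I and every $\ell\ge4$ in type II.*

Two things are new. First, integrality is removed, and this changes the answer: types II and III show that the Nakayama conclusion of [HLY, YLL] fails in general. Second, all liftings are shown to be trivial, over an arbitrary fusion category, so that $(\mathcal A,V)$ is a complete invariant. To my knowledge this is new even for pointed categories over general finite groups, where it reads as follows.

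**Corollary B.** *The non-semisimple pointed finite tensor categories of finite type are exactly the categories $\mathcal C(\mathrm{Vec}_G^\omega,(g,\chi))$. Here $G$ is a finite group, $\omega$ is a normalized $3$-cocycle, $g\in G$ is central, and $\chi:G\to k^\times$ satisfies*
$$\frac{\chi(x)\chi(y)}{\chi(xy)}=\frac{\omega(g,x,y)\,\omega(x,y,g)}{\omega(x,g,y)},\qquad \chi(g)\ne1.\tag{1}$$

*Up to tensor equivalence, exactly $n^2-1$ of them have one block and $n$ simple objects. These are classified by $q=\chi(g)$, subject to $q^{n^2}=1$ and $q\neq1$.*

*Every finite-dimensional pointed Majid algebra of finite corepresentation type is gauge equivalent to a coradically graded one.*

Categories without the Chevalley property are not treated here.

The obstruction argument of §4 adapts an idea going back to Drinfeld and used for (co)quasi-Hopf algebras in [EG, A, AAM]. We apply it to a coalgebra structure on $P$, in the spirit of [EK], so no quasi-fibre functor is needed. The first inequality of §5 is an instance of the finite type criterion for fusion quivers [EH]. The link between quantum symmetric algebras and preprojective algebras, used for type III, appears in [MOV].

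## 2. Conventions and quoted results

We suppress associators. Half-braidings are written $\sigma_S:X\otimes S\to S\otimes X$. For a Hopf algebra $R$ in $\mathcal Z$, let ${}_R\mathcal A$ be the tensor category of left $R$-modules in $\mathcal A$.

**(F1)** [EGNO] The centre of a fusion category is a fusion category, and tensor functors preserve $d$. In a finite tensor category, the projective objects are injective and form a tensor ideal. The projective cover of $\mathbf 1$ has invertible socle.

**(F2)** A finite connected bipartite multigraph with a positive adjacency eigenvector of eigenvalue $\lambda<2$ is an ADE Dynkin diagram. In that case $\lambda=2\cos(\pi/\ell)$, where $\ell$ is its Coxeter number.

**(F3)** [GG, Ga] Let $\Lambda$ be a finite-dimensional $\mathbb Z$-graded algebra. An indecomposable graded module remains indecomposable when the grading is forgotten, and its grading is unique up to isomorphism and shift. If there are finitely many graded indecomposables up to shift, then every module is gradable.

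**(F4)** Let $\Phi:\mathcal C\to\mathcal A$ be an exact faithful tensor functor whose restriction to $\mathcal A\subset\mathcal C$ is monoidally isomorphic to the identity. Then $\mathcal C\simeq{}_R\mathcal A$ for a Hopf algebra $R$ in $\mathcal Z$, with $S\in\mathcal A$ corresponding to the trivial module $S$.

Indeed, $\Phi$ is monadic, and its monad is a Hopf monad because both categories are rigid. The section $\mathcal A\to\mathcal C$ gives a bimonad morphism to the identity. By [BLV, §5], such augmented Hopf monads are exactly those of the form $R\otimes-$.

**(F5)** Give $T(V)$ the Hopf structure in which $V$ is primitive. A *pre-Nichols algebra* of $V$ is a graded bialgebra quotient $T(V)/K$, with $K$ in degrees $\ge2$. It satisfies $K_2\subset\ker(1+c_{V,V})$ and surjects onto $\mathfrak B(V)$. The Nichols algebra is the only pre-Nichols algebra without primitives in degrees $\geq 2$. If it has finite length, its dual is $\mathfrak B(V^*)$.

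## 3. The graded Hopf algebra of a Chevalley category

In §§3–5, $\mathcal C$ is any Chevalley finite tensor category. For $X\in\mathcal C$ and $S\in\mathcal A$,
$$\operatorname{rad}(X\otimes S)=\operatorname{rad}X\otimes S,\qquad \operatorname{rad}(S\otimes X)=S\otimes\operatorname{rad}X.\tag{2}$$
To see the first equality, note that $(X/\operatorname{rad}X)\otimes S$ is semisimple. Conversely, a map $X\otimes S\to S'$ with $S'\in\mathcal A$ corresponds to a map $X\to S'\otimes S^*$, which kills $\operatorname{rad}X$. The second equality is symmetric.

Let $\mathcal D$ be the category of objects of $\mathcal C$ equipped with a half-braiding with the objects of $\mathcal A$. It is an abelian monoidal category containing $\mathcal Z$. Radicals will always be taken in $\mathcal C$. By (2), the radical filtration of an object of $\mathcal D$ is a filtration in $\mathcal D$, with layers in $\mathcal Z$.

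**Lemma 3.1.** *There is a projective object $P\in\mathcal D$ whose underlying object is the projective cover of $\mathbf 1$ and such that $P/\operatorname{rad}P\cong\mathbf 1$ in $\mathcal Z$. Any object of $\mathcal D$ with the last two properties is isomorphic to $P$.*

*Proof.* The exact forgetful functor $\mathcal D\to\mathcal C$ has the usual left adjoint $X\mapsto\bigoplus_S S^*\otimes X\otimes S$, where $S$ runs over the simple objects. Apply it to the projective cover of $\mathbf 1$. The result is projective in both $\mathcal D$ and $\mathcal C$, and maps onto $\mathbf 1$.

Choose an indecomposable summand $P$ in $\mathcal D$ with an epimorphism $\varepsilon:P\to\mathbf 1$. It has a unique maximal subobject in $\mathcal D$. Since $P/\operatorname{rad}P$ lies in the semisimple category $\mathcal Z$, it equals $\mathbf 1$.

Given another such object $P'$, lift $\varepsilon$ to $P\to P'$. The lift is onto by Nakayama's lemma, and is an isomorphism by comparing lengths. ∎

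Put
$$B_n=\operatorname{rad}^nP/\operatorname{rad}^{n+1}P,\qquad B=\bigoplus_n B_n,\qquad V(\mathcal C)=V=B_1.$$
These are objects of $\mathcal Z$, and the pair $(\mathcal A,V)$ is an invariant of $\mathcal C$.

By (2), the projective cover of a simple object $S$ is $P\otimes S$, with radical layers $B_n\otimes S$. Thus $V\ne0$ unless $\mathcal C$ is semisimple. By (F1),
$$\text{the last nonzero }B_n\text{ is invertible.}\tag{3}$$

**Remark 3.2.** Suppose $\mathcal C={}_R\mathcal A$ and all simple modules are trivial. Let $J$ be the augmentation ideal of $R$. Then $\operatorname{rad}M=JM$ for every module $M$. The regular module with its half-braiding lies in $\mathcal D$, because multiplication is a morphism in $\mathcal Z$. By Lemma 3.1, $R\cong P$ and $J^n/J^{n+1}\cong B_n$ in $\mathcal Z$. In particular, $V(\mathcal C(\mathcal A,V))\cong V$.

Filter $P^{\otimes s}$ by
$$F^m=\sum_{i_1+\dots+i_s=m}\operatorname{rad}^{i_1}P\otimes\dots\otimes\operatorname{rad}^{i_s}P.$$
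The associated graded object is $B^{\otimes s}$. It is semisimple, so $\operatorname{rad}F^m\subset F^{m+1}$. Hence, for $Y\in\mathcal Z$ and $f:P\otimes Y\to P^{\otimes s}$,
$$\operatorname{im}f\subset F^m\quad\Longrightarrow\quad f(\operatorname{rad}^iP\otimes Y)\subset F^{m+i}\ \text{ for all }i.\tag{4}$$

The map $(1\otimes\varepsilon,\varepsilon\otimes1):P\otimes P\to P\times_{\mathbf 1}P$ is onto. Lifting the diagonal gives a counital, possibly non-coassociative, morphism $\Delta:P\to P\otimes P$ in $\mathcal D$. By (4) it induces a graded map $\bar\Delta:B\to B\otimes B$. Two choices of $\Delta$ differ by a map into $F^1$, so they induce the same $\bar\Delta$.

**Proposition 3.3.** *$B$ is a pre-Nichols algebra of $V$ with coproduct $\bar\Delta$.*

*Proof.* The object $P\otimes V$ is projective in $\mathcal D$. Lift $\varepsilon\otimes1:P\otimes V\to V$ to $\xi:P\otimes V\to\operatorname{rad}P$. This map is onto, so by (2) it induces epimorphisms $\bar\xi:B_n\otimes V\to B_{n+1}$. We obtain an epimorphism $\pi:T(V)\to B$ of right $T(V)$-modules. Its kernel $K$ lies in degrees $\ge2$.

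The iterate $\xi_n:P\otimes V^{\otimes n}\to\operatorname{rad}^nP$ sends $P\otimes K_n$ into $\operatorname{rad}^{n+1}P$. By (4) it sends $\operatorname{rad}P\otimes K_n$ into $\operatorname{rad}^{n+2}P$. Thus $V\otimes K_n\subset K_{n+1}$, and $K$ is a two-sided ideal.

Now compare the two maps
$$\Delta\xi,\qquad \big[(\xi\otimes1)(1\otimes\sigma_V)+1\otimes\xi\big](\Delta\otimes1)$$
from $P\otimes V$ to $P\otimes P$, where $\sigma$ is the half-braiding of $P$. Both land in $F^1$. Both become $\xi$ after applying either $1\otimes\varepsilon$ or $\varepsilon\otimes1$. They therefore agree modulo $F^2$, and (4) gives
$$\bar\Delta\bar\xi=\big[(\bar\xi\otimes1)(1\otimes c_{B,V})+1\otimes\bar\xi\big](\bar\Delta\otimes1).$$
This is the recursion defining the coproduct of $T(V)$. Hence $\pi$ intertwines the coproducts. ∎

## 4. A rigidity theorem

Let $B_+=\bigoplus_{n>0}B_n$. Let $\mathrm H^s(B)\in\mathcal Z$ be the cohomology of the cobar complex $(B_+^{\otimes s},\partial)$, where
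$$\partial x=1\otimes x+\sum_{i=1}^s(-1)^i\bar\Delta_i x+(-1)^{s+1}x\otimes1.$$
Here $\bar\Delta_i$ applies $\bar\Delta$ to the $i$-th factor. The differential preserves the total degree.

**Theorem 4.1.** *Let $\mathcal C$ be a Chevalley finite tensor category.*

*(a) If $\operatorname{Hom}_{\mathcal Z}(\mathbf 1,\mathrm H^3(B))=0$, then $\mathcal C\simeq{}_R\mathcal A$ for a Hopf algebra $R$ in $\mathcal Z$.*

*(b) If in addition $B=\mathfrak B(V)$ and $\operatorname{Hom}_{\mathcal Z}(V,\mathrm H^2(B))=0$, then $\mathcal C\simeq\mathcal C(\mathcal A,V)$.*

*Proof.* **Step 1: $\Delta$ can be chosen coassociative.** Put $a=(\Delta\otimes1)\Delta-(1\otimes\Delta)\Delta$. Expanding in the five bracketings of four factors gives
$$(\Delta\otimes1\otimes1-1\otimes\Delta\otimes1+1\otimes1\otimes\Delta)\,a=(a\otimes1+1\otimes a)\,\Delta.\tag{5}$$

Suppose $a\neq0$, and let $m$ be maximal with $\operatorname{im}a\subset F^m$. The induced map $P\to F^m/F^{m+1}$ factors through $\varepsilon$, giving $\bar a:\mathbf 1\to(B^{\otimes3})_m$. By counitality, applying $\varepsilon$ to any one factor kills $a$. So $\bar a$ lands in $B_+^{\otimes3}$, and $m\ge3$. By (4), equation (5) modulo $F^{m+1}$ says that $\partial\bar a=0$.

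By the hypothesis and the semisimplicity of $\mathcal Z$, we have $\bar a=\partial\bar b$ for some $\bar b:\mathbf 1\to(B_+^{\otimes2})_m$. Lift $\bar b\varepsilon$ to a morphism in $\mathcal D$,
$$b:P\longrightarrow\sum_{i+j=m,\ i,j\ge1}\operatorname{rad}^iP\otimes\operatorname{rad}^jP.$$
Then $\Delta+b$ is counital. Up to terms quadratic in $b$, which land in $F^{2m}$, its coassociativity defect is
$$a+(b\otimes1)\Delta+(\Delta\otimes1)b-(1\otimes b)\Delta-(1\otimes\Delta)b.$$
This lands in $F^m$ and has leading term $\bar a-\partial\bar b=0$. The filtration is finite, so repeating the correction makes $P$ a coalgebra in $\mathcal D$.

**Step 2: a tensor retraction.** The functor $G=P\otimes-:\mathcal A\to\mathcal C$ is now oplax monoidal, via $\varepsilon$ and
$$(1\otimes\sigma_S\otimes1)(\Delta\otimes1\otimes1):P\otimes S\otimes S'\to P\otimes S\otimes P\otimes S'.$$
Its right adjoint $\Phi(X)=\bigoplus_S\operatorname{Hom}_{\mathcal C}(P\otimes S,X)\otimes S$ is therefore lax monoidal. It is exact and faithful, since the $P\otimes S$ are the indecomposable projectives.

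For $S\in\mathcal A$, let $\theta_S:S\to\Phi(S)$ be adjoint to $\varepsilon\otimes1_S$. It is an isomorphism. It is monoidal because $(\varepsilon\otimes\varepsilon)\Delta=\varepsilon$. Thus the structure map $\Phi(X)\otimes\Phi(Y)\to\Phi(X\otimes Y)$ is invertible for $X,Y\in\mathcal A$. By exactness and the five lemma, it is invertible for all $X,Y$. Now (F4) proves (a).

**Step 3: identifying $R$.** Assume the hypotheses of (b). By Remark 3.2, $J$ is nilpotent, and $\operatorname{gr}R=\bigoplus J^n/J^{n+1}$ is a pre-Nichols algebra of $V$ of the same length as $B$. Hence $\operatorname{gr}R=\mathfrak B(V)=B$.

Choose a section $v:V\to J$ in $\mathcal Z$, and put
$$u=\Delta_Rv-v\otimes1-1\otimes v:V\to J\otimes J.$$
In the cobar complex of $R$ we have $u=-\partial v$, so $\partial u=0$. If $u$ lands in filtration degree $m\geq2$, its leading term is a cocycle $V\to(B_+^{\otimes2})_m$. By hypothesis this equals $\partial\bar t$ for some $\bar t:V\to B_m$. Lift $\bar t$ to $t:V\to J^m$. Then $v+t$ is again a section, and its defect lies in filtration degree $m+1$.

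After finitely many steps $v$ is primitive. It then extends to a bialgebra map $T(V)\to R$, which is onto because $J$ is nilpotent.

No nonzero subobject of $J^2$ is primitive, since its leading term would be a primitive of $\mathfrak B(V)$ of degree $\ge2$. Let $K$ be the ideal defining $\mathfrak B(V)$. If $K_i$ maps to zero in $R$ for all $i<n$, then the image of $K_n$ is primitive and lies in $J^2$, so it is zero too. We obtain an epimorphism $\mathfrak B(V)\to R$. It is an isomorphism by comparing lengths. ∎

## 5. Two inequalities

**Proposition 5.1.** *If $\mathcal C$ has finite type, then $d(B_1)<2$ and $d(B_2)<2$.*

*Proof.* Write $B=T(V)/K$, and write $\mathcal C\simeq\operatorname{mod}\Lambda$ with $\Lambda$ basic. The quiver of $\Lambda$ has $[V\otimes S:S']$ arrows from $S$ to $S'$. The algebra $\Lambda/\operatorname{rad}^3\Lambda$ is graded by path length. Its number of independent quadratic relations from $S$ to $S'$ is
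$$[V\otimes V\otimes S:S']-[B_2\otimes S:S']=[K_2\otimes S:S'].$$

Consider its graded modules supported in degrees $0,1,2$, with a fixed nonzero dimension vector $x=(x_{S,j})$. They form a nonempty affine variety. Its dimension is at least the number of matrix entries minus the number of scalar equations. By (F3), it has finitely many orbits under $\prod GL(x_{S,j})$, and scalars act trivially. Tits' dimension count therefore gives $\rho(x)>0$, where
$$\rho(x)=\sum_{S,j}x_{S,j}^2-\sum_{S,S'}\sum_{j=0}^1[V\otimes S:S']\,x_{S,j}x_{S',j+1}+\sum_{S,S'}[K_2\otimes S:S']\,x_{S,0}x_{S',2}.$$

The strict inequality extends to nonzero real vectors $x\ge0$. By density, $\rho\ge0$ on such vectors. Suppose $\rho(x)=0$, and restrict $\rho$ to the support of $x$. Then $x$ is an interior minimum, so it lies in the radical of the restricted form. That radical is a rational subspace, so it contains a positive integer vector. This is a contradiction.

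Take $x_{S,j}=t_j\,d(S)$. For any object $Y$,
$$\sum_{S,S'}[Y\otimes S:S']\,d(S)d(S')=d(Y)\sum_Sd(S)^2.$$
Hence, for all nonzero $t\geq0$,
$$t_0^2+t_1^2+t_2^2-d(V)(t_0t_1+t_1t_2)+d(K_2)t_0t_2>0.$$
The choice $t=(1,1,0)$ gives $d(V)<2$. The choice $t=(1,d(V),1)$ gives $d(B_2)=d(V)^2-d(K_2)<2$. ∎

## 6. Central objects of dimension less than 2

Let $g\in\mathcal Z$ be invertible and $X\in\mathcal Z$ simple. Write $\mathsf q(g)$ for the scalar $c_{g,g}$, and $\mathsf b(g,X)$ for the scalar $c_{X,g}c_{g,X}$. Then $\mathsf q(g^m)=\mathsf q(g)^{m^2}$ and $\mathsf b(g,g)=\mathsf q(g)^2$. For simple objects with $X''\subset X\otimes X'$, we have $\mathsf b(g,X'')=\mathsf b(g,X)\mathsf b(g,X')$.

**Lemma 6.1.** *Let $V\in\mathcal Z$ satisfy $1<d(V)<2$, so that $V$ is simple.*

*(a) If $g\not\cong\mathbf 1$ is invertible and $g\otimes V\cong V$, then $\mathsf b(f,g)=1$ for every invertible $f$, and $\mathsf q(g)=-1$.*

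*(b) $d(V)=2\cos(\pi/\ell)$ with $\ell\ge4$. Moreover $V\otimes V=L\oplus W$, where $L$ and $W$ are non-isomorphic simple objects and $L$ is invertible.*

*(c) If $d(V)=\varphi$, then $V\cong\tau\otimes g$, with $\tau\otimes\tau\cong\mathbf 1\oplus\tau$ and $g$ invertible. For some primitive fifth root of unity $\zeta$, the braiding $c_{V,V}$ acts by $\zeta\,\mathsf q(g)$ on $L=g^2$, and by $-\zeta^3\mathsf q(g)$ on $W=\tau\otimes g^2$.*

*Proof.* (a) From $\mathsf b(f,V)=\mathsf b(f,g)\mathsf b(f,V)$ we get $\mathsf b(f,g)=1$. In particular $\mathsf q(g)=\pm1$.

Suppose $\mathsf q(g)=1$. Then $g$ generates a Tannakian subcategory, with regular algebra $E=\bigoplus_i g^i$. The free module functor $\mathcal Z\to\mathcal Z_E$ is a tensor functor to a fusion category [EGNO, §§8.4, 8.23]. The space $\operatorname{End}_E(E\otimes V)=\operatorname{Hom}(V,E\otimes V)$ has dimension at least $2$. So the image of $V$ is not simple, contradicting $d(V)<2$.

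(b) Form the bipartite graph with vertices $X_0,X_1$ for each simple $X\in\mathcal Z$, and with $[V\otimes X:Y]$ edges between $X_0$ and $Y_1$. The function $d$ is a positive eigenvector of eigenvalue $d(V)$. By (F2), all components are Dynkin diagrams with a common Coxeter number $\ell\ge4$, and $d(V)=2\cos(\pi/\ell)$.

The neighbours of $V_1$ correspond to the summands of $V^*\otimes V$. They include the leaf $\mathbf 1_0$, and there are two or three of them.

Suppose there are three, so that $V_1$ is a branch vertex. By the eigenvector equations, the end of an arm with $s$ vertices has dimension
$$\frac{\sin(2\pi/\ell)}{\sin((s+1)\pi/\ell)}.$$
In types D and E we have $s+1\le\ell/2$, so this number is less than $1$ if $s\ge2$. Hence all three neighbours are leaves. They then form a group of three invertible objects fixing $V$. A generator $g$ satisfies $\mathsf q(g)^9=1$, contradicting (a).

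So $V_1$ has two neighbours. Therefore $\dim\operatorname{End}(V\otimes V)=\dim\operatorname{End}(V^*\otimes V)=2$, and $V_0$ also has two neighbours.

Since $V\otimes V^*\cong V^*\otimes V$, distinct vertices $X_0,Y_0$ have a common neighbour if and only if $X_1,Y_1$ do. Because $\mathbf 1_0$ is a leaf, all vertices at distance $2$ from $V_1$ share a neighbour. Hence any two vertices at distance $2$ from $V_0$ have a common neighbour. In a tree, this forces one of the two neighbours of $V_0$, say $L_1$, to be a leaf. Then $V^*\otimes L\cong V$, so $d(L)=1$.

(c) Write $V\otimes V^*=\mathbf 1\oplus\tau$. Then $\tau$ is simple and self-dual, of dimension $\varphi$. The object $\tau\otimes V$ contains $V$, with a complement $g$ of dimension $\varphi^2-\varphi=1$. By adjunction $V\cong\tau\otimes g$. Hence $\tau\otimes\tau\cong V\otimes V^*\cong\mathbf 1\oplus\tau$.

Since $\tau\subset\tau\otimes\tau$, we have $\mathsf b(g,\tau)=1$. Thus $c_{V,V}$ is identified with $c_{\tau,\tau}\otimes c_{g,g}$. The braided categories with Fibonacci fusion rules are the four Galois conjugates of the standard one. In them, $c_{\tau,\tau}$ has eigenvalue $\zeta$ on $\mathbf 1$ and $-\zeta^3$ on $\tau$ [O, RSW]. ∎

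Let $e:V\otimes V\to L$ and $\iota:L\to V\otimes V$ be the projection and inclusion. Their mates under duality are nonzero maps between simple objects, hence isomorphisms. We obtain bijections
$$\begin{aligned}\operatorname{Hom}(X,Y\otimes V)&\to\operatorname{Hom}(X\otimes V,Y\otimes L),& f&\mapsto(1\otimes e)(f\otimes1),\\ \operatorname{Hom}(X\otimes V,Y)&\to\operatorname{Hom}(X\otimes L,Y\otimes V),& f&\mapsto(f\otimes1)(1\otimes\iota).\end{aligned}\tag{6}$$
These and their mirror images hold both in $\mathcal Z$ and in $\mathcal A$.

**Lemma 6.2.** *For admissible $V$, the Nichols algebra is as listed in Theorem A. It equals $T(V)/(V^{\otimes h})$, $T(V)/(W)$ and $T(V)/(L)$ in types I, II and III respectively. In type III its top component is $g^3$.*

*Proof.* In type I, the $n$-th quantum symmetrizer is the scalar $[n]_q!$, which gives the claim.

In the other types, let $A$ be the stated quadratic algebra. Its relations are primitive, so it is a pre-Nichols algebra.

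In type II, $A_3$ is the cokernel of $W\otimes V\to V\otimes L$. This map is nonzero by (6), and its target is simple. So $A_3=0$.

In type III, $A_{n+1}$ is the cokernel of $A_{n-1}\otimes L\to A_n\otimes V$. By (6), this map is nonzero whenever $A_n\ne0$. For $n=2$ its source is simple, so $d(A_3)=\varphi^2-\varphi=1$. Every invertible summand of $V^{\otimes3}$ is isomorphic to $g^3$, so $A_3\cong g^3$. For $n=3$ the target is simple, so $A_4=0$.

In both types $\mathfrak B(V)$ is a quotient of $A$, so it has finite length. Its top component is invertible, by (3) and Remark 3.2. The components of $A$ in positive degree are simple, and only the last is invertible. Hence $A=\mathfrak B(V)$. ∎

**Lemma 6.3.** *If $V$ is admissible and $B=\mathfrak B(V)$, then*
$$\operatorname{Hom}_{\mathcal Z}(V,\mathrm H^2(B))=0=\operatorname{Hom}_{\mathcal Z}(\mathbf 1,\mathrm H^3(B)).$$

*Proof.* The cobar complex of $B$ is dual to the bar complex of $\mathfrak B(V^*)$. The object $V^*$ is admissible, since $c_{V^*,V^*}=(c_{V,V})^*$. Exchanging $V$ and $V^*$, it suffices to prove
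$$V\not\subset\operatorname{Tor}_2^B(\mathbf 1,\mathbf 1),\qquad \mathbf 1\not\subset\operatorname{Tor}_3^B(\mathbf 1,\mathbf 1).$$

Let $N$ be the object of defining relations in Lemma 6.2. The minimal free resolution of $\mathbf 1$ begins
$$B\otimes N\to B\otimes V\to B\to\mathbf 1.$$
So $\operatorname{Tor}_2=N$. The object $\operatorname{Tor}_3$ is the top of the kernel of the leftmost map, and this kernel lies in $B_+\otimes N$.

*Type I.* The kernel is all of $B_+\otimes N$. Thus $\operatorname{Tor}_2=V^{\otimes h}$ and $\operatorname{Tor}_3=V^{\otimes(h+1)}$. Their self-braidings are $1$ and $q$ respectively. So the first is not $V$ and the second is not $\mathbf 1$.

*Type III.* Here $N=L\not\cong V$. The only invertible summand of $B_+\otimes L$ is $g^5$. Lemma 6.1(c) gives $\mathsf q(g)=-\zeta^{-1}$. Hence $\mathsf q(g^5)=-1$ and $g^5\not\cong\mathbf 1$.

*Type II.* Here $N=W$, and $B_+\otimes N=(V\otimes W)\oplus(L\otimes W)$.

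Suppose that $W\cong V$ or that $\mathbf 1\subset V\otimes W$. Then $d(V)^2-1=d(W)=d(V)$, so $d(V)=\varphi$. By Lemma 6.1(c), $\mathsf q(g)=\zeta^{-3}$ has order $5$. If $W\cong V$, then $g$ fixes $V$, so $\mathsf q(g)=\pm1$. If $\mathbf 1\subset V\otimes W$, then $g^3\cong\mathbf 1$, so $\mathsf q(g)^9=1$. Both are impossible.

Finally, suppose that $L\otimes W\cong\mathbf 1$. Since $V^*\cong V\otimes L^{-1}$, we get $V\otimes V^*\cong\mathbf 1\oplus\psi$ with $\psi=L^{-2}$. So $\psi$ is nontrivial and fixes $V$. Lemma 6.1(a) now gives the contradiction
$$-1=\mathsf q(\psi)=\mathsf q(L)^4=\mathsf b(L^{-1},\psi)=1.\qquad∎$$

## 7. Proof of Theorem A

**Statement 1 implies statement 2.** This is Proposition 5.1.

**Statement 2 implies statement 3.** Let $V=V(\mathcal C)\neq0$ and $B=T(V)/K$. By Theorem 4.1 and Lemma 6.3, it suffices to show that $V$ is admissible and $B=\mathfrak B(V)$.

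Suppose $V$ is invertible, with self-braiding $q$. Then $B=T(V)/(V^{\otimes n})$ for some $n\ge2$. Since $K$ is a coideal, $\binom ni_q=0$ for $0<i<n$. Taking $i=1$ shows that $q\ne1$ and that its order $h$ divides $n$. In characteristic zero $\binom nh_q=n/h\neq0$, so $n=h$. Thus $V$ has type I and $B=\mathfrak B(V)$.

Suppose $V$ is not invertible. By Lemma 6.1(b), $d(V)^2\ge2>d(B_2)$, so $K_2\ne0$. By (3), $B_2\neq0$. Hence $K_2$ is one of the two simple summands of $V\otimes V$. The braiding acts on it by $-1$, by (F5). There are two cases.

* If $B_2$ is invertible, then $V$ has type II, with $K_2=W$.
* Otherwise $K_2=L$ and $1<d(W)=d(V)^2-1<2$. This forces $\ell=5$, so $V$ has type III.

In both cases we have surjections $T(V)/(K_2)\to B\to\mathfrak B(V)$. They are isomorphisms by Lemma 6.2.

**Statement 3 implies statement 1, with the stated counts.** Write $\mathcal C(\mathcal A,V)\simeq\operatorname{mod}\Lambda$, with $\Lambda$ basic and self-injective.

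*Type I.* Every indecomposable projective, and hence every indecomposable injective, is uniserial of length $h$. So $\Lambda$ is Nakayama and has $hr$ indecomposables [ARS, IV.2].

In types II and III, let $\Gamma$ be the separated graph of $\Lambda$. It has $2r$ vertices $S_0,S_1$, and $[V\otimes S:S']$ edges between $S_0$ and $S'_1$. By (F2), its components are Dynkin diagrams of Coxeter number $\ell$. The projective cover of the simple object $V$ has the non-simple radical layer $V\otimes V$. So $\Lambda$ is not Nakayama.

*Type II.* Here $\operatorname{rad}^2\Lambda=\operatorname{soc}\Lambda$. The non-projective indecomposables are therefore exactly the indecomposable $\Lambda/\operatorname{rad}^2\Lambda$-modules. The non-simple ones correspond bijectively to the non-simple indecomposable representations of the separated quiver [ARS, X.2].

The graph $\Gamma$ has $2r\cdot\ell/2=\ell r$ positive roots. By Gabriel's theorem there are thus $\ell r-2r$ such modules. Adding the $r$ simples and the $r$ projectives gives $\ell r$.

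*Type III.* Here $\ell=5$, so $\Gamma$ consists of $r/2$ copies of $A_4$. A $\mathfrak B(V)$-module is an object $M\in\mathcal A$ with a map $V\otimes M\to M$ whose square vanishes on $L\otimes M$. Decomposing $M$ into isotypic components presents $\Lambda$ by a quiver with quadratic relations. There is one arrow $S\to S'$ whenever $S'\subset V\otimes S$. There is one relation from $S$ to $L\otimes S$ for each $S$.

By the mirror image of (6), an arrow $S\to S'$ exists if and only if an arrow $S'\to L\otimes S$ exists. The coefficient of the resulting path in the relation is the composite
$$L\otimes S\to V\otimes V\otimes S\to V\otimes S'\to L\otimes S.$$
The composite of the first two maps is nonzero, by the same bijection. Since $L\otimes S$ has multiplicity one in $V\otimes S'$, the coefficient is nonzero.

Graded $\Lambda$-modules are therefore representations of a stable translation quiver. Its vertices are the pairs $(S,n)$, and its inverse translation is $(S,n)\mapsto(L\otimes S,n+2)$. The relations are mesh relations with nonzero coefficients. Levels $0$ and $1$ form a section with underlying graph $\Gamma$, so the quiver consists of $r/2$ copies of $\mathbb ZA_4$.

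Each arrow is a first arrow in exactly one mesh and a second arrow in exactly one mesh. Rescaling the arrows level by level, upwards and downwards from this section, makes all the coefficients equal to $1$.

The mesh category of $\mathbb ZA_4$ is the standard cover of the preprojective algebra of type $A_4$. It has exactly $40$ finite-dimensional indecomposable representations up to translation [GLS]. Thus $\Lambda$ has $40\cdot r/2=20r$ graded indecomposables with lowest degree $0$ or $1$, hence $10r$ up to shift. By (F3), it has exactly $10r$ indecomposables.

**Uniqueness.** A tensor equivalence between Chevalley categories restricts to their semisimple parts and induces an equivalence of the categories $\mathcal D$. By Lemma 3.1 it preserves $V(\mathcal C)$. Remark 3.2 then gives the "only if" direction. The converse is immediate from the construction.

**Existence.** Let $t$ be a root of unity of order $n$. Let $g_t\in Z(\mathrm{Vec}_{\mathbb Z/n})$ be the generator, equipped with the half-braiding for which $\mathsf q(g_t)=t$. For $t\ne1$ this object has type I, with $h=n$.

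Let $\mathcal E$ be the braided Verlinde category of $\mathfrak{sl}_2$ at level $\ell-2$, where $\ell\geq4$. Its generator $U$ has dimension $2\cos(\pi/\ell)$, and $U\otimes U=\mathbf 1\oplus X$. The braiding acts on these two summands by roots of unity $\alpha$ and $\beta$. Take
$$\mathcal A=\mathcal E\boxtimes\mathrm{Vec}_{\mathbb Z/n},\qquad V=U\boxtimes g_t.$$
Then $c_{V,V}$ has eigenvalues $t\alpha$ on $L$ and $t\beta$ on $W$. The choice $t=-\beta^{-1}$ gives type II. For $\ell=5$, the choice $t=-\alpha^{-1}$ gives type III. ∎

## 8. The integral and pointed cases

If $\mathcal A=\operatorname{Rep}H_0$ for a semisimple quasi-Hopf algebra $H_0$, then $d(V)$ is an integer, so only type I occurs. In this case $\mathcal C(\mathcal A,V)$ is the representation category of the radically graded bosonization $\mathfrak B(V)\#H_0$. Finite-dimensional quasi-Hopf algebras with tensor equivalent representation categories are gauge equivalent [NS, §2]. Theorem A therefore gives the following.

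**Corollary 8.1.** *A non-semisimple finite-dimensional quasi-Hopf algebra with the Chevalley property has finite representation type if and only if it is gauge equivalent to $\mathfrak B(V)\#H_0$, with $H_0$ semisimple and $V$ of type I.*

*Proof of Corollary B.* For a pointed category, $\mathcal A=\mathrm{Vec}_G^\omega$. By the hexagon axiom, the invertible objects of its centre are the pairs $(g,\chi)$ with $g$ central and $\chi$ satisfying the equation in (1). The self-braiding is $\chi(g)$. This proves the first assertion.

There is one block exactly when $g$ generates $G$. Let $n\ge2$ be its order, and let $\zeta_n$ be a primitive $n$-th root of unity. We may take
$$\omega(g^i,g^j,g^m)=\zeta_n^{\,si\lfloor(j+m)/n\rfloor},\qquad 0\le i,j,m,s<n.$$
The solutions of the equation in (1) are then $\chi(g^j)=q^j$ for $0\le j<n$, where $q^n=\zeta_n^s$. So each $q\ne1$ with $q^{n^2}=1$ arises from exactly one pair $(s,\chi)$. Different values of $q$ give inequivalent categories, because $q$ is the self-braiding of $V(\mathcal C)$. For $n=1$ there are no solutions with $\chi(g)\neq1$.

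The assertion about Majid algebras is dual to Corollary 8.1, the cosemisimple case being trivial. ∎

**Remark 8.2.** It follows that the path algebra of the oriented $n$-cycle, modulo the paths of length $h\geq2$, underlies a pointed tensor category if and only if $h\mid n^2$. This corrects the numerical condition in Corollary 3.11 and Theorem 4.2 of the arXiv version of [HLY]. That condition omits, for example, $(n,h)=(6,4)$.

## References

[A] I. Angiono, *Basic quasi-Hopf algebras over cyclic groups*, Adv. Math. 225 (2010).

[AAM] I. Angiono, A. Ardizzoni, C. Menini, *Cohomology and coquasi-bialgebras in the category of Yetter–Drinfeld modules*, arXiv:1509.04844.

[ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.

[BLV] A. Bruguières, S. Lack, A. Virelizier, *Hopf monads on monoidal categories*, Adv. Math. 227 (2011).

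[EG] P. Etingof, S. Gelaki, *Liftings of graded quasi-Hopf algebras with radical of prime codimension*, J. Pure Appl. Algebra 205 (2006).

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

[EH] B. Elias, E. Heng, *Classification of finite type fusion quivers*, arXiv:2404.09714.

[EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, I*, Selecta Math. 2 (1996).

[Ga] P. Gabriel, *The universal cover of a representation-finite algebra*, Lecture Notes in Math. 903, 1981.

[GG] R. Gordon, E. Green, *Graded Artin algebras* and *Representation theory of graded Artin algebras*, J. Algebra 76 (1982).

[GLS] C. Geiss, B. Leclerc, J. Schröer, *Semicanonical bases and preprojective algebras*, Ann. Sci. École Norm. Sup. 38 (2005).

[HLY] H.-L. Huang, G. Liu, Y. Ye, *Quivers, quasi-quantum groups and finite tensor categories*, Comm. Math. Phys. 303 (2011); arXiv:0906.3415.

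[LL] G. Liu, F. Li, *Pointed Hopf algebras of finite corepresentation type and their classifications*, Proc. Amer. Math. Soc. 135 (2007).

[MOV] A. Malkin, V. Ostrik, M. Vybornov, *Quiver varieties and Lusztig's algebra*, Adv. Math. 203 (2006).

[NS] S.-H. Ng, P. Schauenburg, *Central invariants and higher indicators for semisimple quasi-Hopf algebras*, Trans. Amer. Math. Soc. 360 (2008).

[O] V. Ostrik, *Fusion categories of rank 2*, Math. Res. Lett. 10 (2003).

[RSW] E. Rowell, R. Stong, Z. Wang, *On classification of modular tensor categories*, Comm. Math. Phys. 292 (2009).

[Y] J. Yu, *A quiver approach to quasi-quantum groups with the Chevalley property*, arXiv:2606.10946.

[YLL] J. Yu, K. Li, G. Liu, *Hopf algebras with the dual Chevalley property of finite corepresentation type*, arXiv:2308.09553.
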